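\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\lie}{\mathfrak}
\newcommand{\nbar}{\bar{\lie n}}
\newcommand{\astarc}{\lie{a}_{\C}^*}
\newcommand{\Aprime}{\mathcal{A}'}
\newcommand{\Dprime}{\mathcal{D}'}
\newcommand{\Eigen}{\mathcal{E}}
\newcommand{\Harm}{\mathcal{H}}
\newcommand{\Poisson}{\mathcal{P}}
\newcommand{\bv}{\beta}
\newcommand{\cfcn}{\mathbf{c}}
\newcommand{\efcn}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

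\title{Boundary Values of Eigenfunctions \\ via Gronwall's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a Riemannian symmetric space of noncompact type, the derivatives of a joint eigenfunction
up to a fixed order satisfy a first order system along a regular geodesic ray.
We apply Gronwall's inequality to this system, one $K$-type at a time, and obtain a short proof
of the Helgason conjecture for hyperfunctions and for distributions.
For generic spectral parameters, among them all those treated by Hansen, Hilgert and Parthasarathy,
the boundary value map is an explicit limit along the ray.
\end{abstract}

\section{Introduction}

Helgason's conjecture identifies the joint eigenfunctions of the invariant differential operators
on a symmetric space $X=G/K$ of noncompact type with the Poisson integrals of hyperfunctions
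on the Furstenberg boundary $B$.
Helgason settled the rank one case by expanding in $K$-types \cite{Hel74},
and he treated $K$-finite eigenfunctions in every rank \cite{Hel76}.
Kashiwara, Kowata, Minemura, Okamoto, Oshima and Tanaka \cite{KKMOOT} proved the conjecture
by a microlocal analysis of systems with regular singularities.
That distributions correspond to eigenfunctions of slow growth is due to Lewis \cite{Lew78} in rank one
and to Oshima and Sekiguchi \cite{OS80} in general.
Wallach \cite{Wal83} and van den Ban and Schlichtkrull \cite{BS87} recovered
the distribution case from asymptotic expansions.

For generic spectral parameters, Hansen, Hilgert and Parthasarathy \cite{HHP18} removed the microlocal analysis.
They extend an eigenfunction, as a hyperfunction, across one face of a corner after the other,
each time solving a Fuchsian equation by a theorem of Cauchy--Kovalevskaya type.

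A second line of work derives the conjecture from Schmid's theorem on globalizations of
Harish-Chandra modules \cite{Sch85,KS94}.
Gimperlein, Kr\"otz, Kuit and Schlichtkrull \cite{GKKS} found an elementary proof of that theorem,
which combines Helgason's Paley--Wiener theorem, Kostant's results on the spherical principal series,
and estimates for products of Gamma functions.
Recently Gimperlein and Kr\"otz \cite{GK26}, using rank one intertwining operators and
Paley--Wiener multipliers, sharpened it to lower bounds for matrix coefficients on balls.
Their work is the closest to ours: for dominant parameters, Proposition~\ref{prop-lower} below is
a weak form of \cite[Theorem~3.3]{GK26}.
Lower bounds on balls which grow with the K-type appeared earlier in \cite{BK14}.

The present paper shows that a lower bound which suffices for the conjecture follows from Gronwall's inequality.
This gives a proof of the main theorem of \cite{HHP18} under a weaker hypothesis, see Theorem~\ref{thm-main}.
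One more paragraph extends the isomorphisms to every parameter for which the Poisson transform is injective,
see Corollary~\ref{cor-simple}.
No compactification, Fuchsian partial differential equation, intertwining operator or Paley--Wiener theorem occurs,
and hyperfunctions enter only through their Fourier series.
The classical results that we take for granted are stated in Section~\ref{sect-prelim}.

Here is how the proof goes.
Let $u$ be an eigenfunction of $K$-type $\delta$, and let $a_s\cdot o$ be a regular geodesic ray.
The Harish-Chandra isomorphism expresses radial derivatives of $u$ of high order through derivatives
of lower order and derivatives along horocycles (Section~\ref{sect-diffops}).
At time $s$, a derivative along a horocycle costs a factor $|\delta|e^{-s}$, where $|\delta|$ is the size of $\delta$.
So, from time $R$ on, $u$ grows at most like a fixed exponential times $\exp(C|\delta|e^{-R})$
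(Section~\ref{sect-growth}).
On the other hand, the boundary value can be read off from $u$ as soon as $s$ exceeds a multiple of
$1+\log|\delta|$ (Section~\ref{sect-bv}).
Hence it is controlled by the size of $u$ at time $R$.
A large fixed $R$ gives the theorem for hyperfunctions, and $R=1+\log|\delta|$ gives it for distributions
(Section~\ref{sect-iso}).

What we believe to be new is this use of Gronwall's inequality, uniformly in $\delta$.
Section~\ref{sect-diffops} is a variant of finiteness arguments of Harish-Chandra and of
Casselman and Osborne \cite{CO78}, and Section~\ref{sect-bv} is a reduced form of the method of \cite{Wal83,BS87}.
Appendix~\ref{sect-Kfinite} proves a dimension bound known from \cite{KR71,Hel76}.

\section{Preliminaries}
\label{sect-prelim}

The group $G$ is noncompact, connected and semisimple, and its centre is finite.
We fix a Cartan decomposition $\lie g=\lie k\oplus\lie p$ with involution $\theta$,
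and an Iwasawa decomposition $G=KAN$, written $g\in\kappa(g)\exp(H(g))N$.
Put $X=G/K$, $o=eK$, $M=Z_K(\lie a)$, $B=K/M$ and $\nbar=\theta\lie n$.
The invariant measures of $K$ and $B$ have mass one.
The symbols $\Sigma^+$, $\rho$, $W$ and $\lie a^+$ have their usual meaning,
$\alpha_1,\ldots,\alpha_\ell$ are the simple roots, $H_1,\ldots,H_\ell$ is the dual basis of $\lie a$,
and $\Lambda=\sum_j\mathbb N_0\alpha_j$.
Norms and distances come from the Killing form.
Let $|g|$ be the distance from $o$ to $g\cdot o$, and $X_R$ the ball of radius $R$ about $o$.
Then $|H(g)|\leq|g|$, $\|\Ad(g)\|\leq e^{C|g|}$, and $\operatorname{vol}(X_R)\leq Ce^{CR}$.

The letter $C$ denotes large constants which may change from one occurrence to the next.
They may depend on the spectral parameter and on auxiliary choices,
but never on a $K$-type $\delta$, on the functions $f$ and $u$, or on the variables $g$, $s$ and $R$.

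\paragraph{Eigenfunctions.}
The enveloping algebra $U=U(\lie g_\C)$, with its filtration $(U_d)$, acts on $C^\infty(G)$
by left invariant differential operators.
We regard functions on $X$ as right $K$-invariant functions on $G$.
They are annihilated by $U\lie k$, and $U^K$ acts on them as the algebra of invariant differential operators.
By the Poincar\'e--Birkhoff--Witt theorem,
\begin{equation}
\label{eq-pbw}
U_d=U_d(\lie a)\oplus\nbar\,U_{d-1}(\nbar+\lie a)\oplus U_{d-1}\lie k.
\end{equation}
The first component $D^{\lie a}$ of $D\in U_d$ is a polynomial on $\astarc$.
For $D\in U^K$ put $\chi_\lambda(D)=D^{\lie a}(\lambda-\rho)$.
By Harish-Chandra's theorem \cite[Ch.~II, \S5]{Hel84}, the functions $\lambda\mapsto\chi_\lambda(D)$, $D\in U_d^K$,
are exactly the $W$-invariant polynomials of degree at most $d$.
(The customary formulation has $\lie n$ and $\lambda+\rho$; conjugate it by the longest element of $W$.)
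The appendix uses two theorems of Chevalley \cite[Chs.~II, III]{Hel84}:
restriction is an isomorphism $\C[\lie p]^K\to\C[\lie a]^W$,
and $\C[\lie a]$ has a homogeneous basis over $\C[\lie a]^W$.

For $\lambda\in\astarc$ let $\Eigen_\lambda(X)$ be the Fr\'echet space of all $u\in C^\infty(X)$
with $Du=\chi_\lambda(D)u$ for $D\in U^K$.
Such $u$ are eigenfunctions of the Laplacian.
Hence they are analytic, and for every fixed $D\in U$ the interior elliptic estimate on $X_1$, translated by $g$, gives
\begin{equation}
\label{eq-elliptic}
|Du(g)|\leq C\|u\|_{X_{|g|+1}}.
\end{equation}
Here $\|\cdot\|_{X_R}$ is the norm of $L^2(X_R)$.
The space $\Eigen^*_\lambda(X)$ of eigenfunctions of slow growth is the inductive limit, as $r\to\infty$,
of the Banach spaces of eigenfunctions with finite norm $\sup_g e^{-r|g|}|u(g)|$.
(In \cite{HHP18} it is an inductive limit of Sobolev spaces. By the closed graph theorem the topology is the same.)

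\paragraph{Fourier series.}
For $\delta\in\hat K$, a subscript $\delta$ indicates the isotypic component under left translations.
Let $(Z_i)$ be an orthonormal basis of $\lie k$.
Define $|\delta|\geq1$ by requiring that $1-\sum_iZ_i^2$ acts in $\delta$ as $|\delta|^2$.
This operator is bi-invariant on $K$ and elliptic on $B$.
Writing $\|\cdot\|$ for the $L^2$-norms on $K$ and $B$, we get from integration by parts
and from Sobolev's inequality, for fixed $L$,
\begin{align}
\|Zv\|&\leq|Z|\,|\delta|\,\|v\|, && v\in L^2(K)_\delta,\ Z\in\lie k, \label{eq-bernstein}\\
\|f\|_{C^L(B)}&\leq C|\delta|^C\|f\|, && f\in L^2(B)_\delta. \label{eq-sobolev}
\end{align}
The space $\Aprime(B)$ of hyperfunctions consists of the series $\sum_\delta f_\delta$, $f_\delta\in L^2(B)_\delta$,
for which all seminorms $\sup_\delta e^{-\eps|\delta|}\|f_\delta\|$, $\eps>0$, are finite,
and these seminorms define its topology.
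This is the dual form of Seeley's description of analytic functions \cite{See69}; see also \cite{Sab97}.
Likewise, $\Dprime(B)$ is the inductive limit of the spaces defined by the norms $\sup_\delta|\delta|^{-r}\|f_\delta\|$.

\paragraph{The Poisson transform.}
For a function $f$ on $B$ put $f^\lambda(g)=e^{(\lambda-\rho)(H(g))}f(\kappa(g)M)$
and $(\pi_\lambda(g)f)(kM)=f^\lambda(g^{-1}k)$.
The representation $\pi_\lambda$ extends to $\Dprime(B)$ and $\Aprime(B)$.
It is the action on sections of the line bundle $(N^*B)^{\rho-\lambda}$ of \cite{HHP18},
written in the standard trivialization.
The Poisson transform is
\begin{equation}
\label{eq-poisson}
\Poisson_\lambda f(g)=\int_K f^\lambda(gk)\intd k=\int_K e^{-(\lambda+\rho)(H(g^{-1}k))}f(kM)\intd k.
\end{equation}
Its kernel is analytic, and the $k$-derivatives of the kernel of any fixed order are $O(e^{C|g|})$.
So it defines continuous $G$-maps $\Aprime(B)\to\Eigen_\lambda(X)$ and $\Dprime(B)\to\Eigen^*_\lambda(X)$;
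compare \cite{Lew78}.
For continuous $f$,
\begin{equation}
\label{eq-trivial}
|\Poisson_\lambda f(g)|\leq e^{(|\lambda|+|\rho|)|g|}\sup|f|.
\end{equation}
If $\RE\lambda$ is strictly dominant, $f\in C(B)$ and $H\in\lie a^+$, then the Fatou theorem
\cite[Ch.~II, Theorem~3.16]{Hel94} states that
\begin{equation}
\label{eq-fatou}
\lim_{s\to\infty}e^{s(\rho-\lambda)(H)}\,\Poisson_\lambda f(k\exp sH)=\cfcn(\lambda)f(kM).
\end{equation}
The function $\cfcn$ is meromorphic on $\astarc$.
By the Gindikin--Karpelevich formula \cite[Ch.~IV, Theorem~6.14]{Hel84}, it is holomorphic and non-zero at $\lambda$
unless $-2\langle\lambda,\alpha\rangle/\langle\alpha,\alpha\rangle\in\mathbb N_0$ for some $\alpha\in\Sigma^+$.

We call $\lambda$ \emph{generic} if
\begin{equation}
\label{eq-generic}
w\lambda-\lambda\notin\Lambda\quad\text{for all $w\in W$, $w\neq1$.}
\end{equation}
Taking reflections for $w$, we see that $\cfcn(\lambda)$ is then finite and non-zero.
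If $\RE\lambda$ is strictly dominant, then $\lambda$ is generic,
because $\RE(w\lambda-\lambda)$ is negative on $\lie a^+$ for $w\neq1$.

\section{Differential operators}
\label{sect-diffops}

Put $m=|W|$ and, for $H\in\lie a$,
\[ p_{H,\lambda}(z)=\prod\nolimits_{w\in W}\big(z-(w\lambda-\rho)(H)\big). \]
The following identity is the algebraic counterpart of the Fuchsian equations of \cite{KKMOOT,HHP18}.

\begin{lemma}
\label{lem-basic}
For $H\in\lie a$ there is $R_H\in\nbar\,U_{m-1}(\nbar+\lie a)$ such that
$p_{H,\lambda}(H)u=R_Hu$ for all $\lambda\in\astarc$ and $u\in\Eigen_\lambda(X)$.
\end{lemma}
\begin{proof}
The coefficient of $z^{m-i}$ in $p_{H,\lambda}(z)$ is a $W$-invariant polynomial in $\lambda$ of degree at most $i$.
So it equals $\chi_\lambda(D_i)$ with $D_i\in U_i^K$.
The element $D=\sum_{i=0}^mH^{m-i}D_i$ of $U_m$ acts on $\Eigen_\lambda(X)$ as $p_{H,\lambda}(H)$.
Since $[H,\nbar]\subset\nbar$, we have $D^{\lie a}=\sum_iH^{m-i}D_i^{\lie a}$.
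Thus $D^{\lie a}(\lambda-\rho)=p_{H,\lambda}((\lambda-\rho)(H))=0$ for all $\lambda$, that is, $D^{\lie a}=0$.
Take for $R_H$ the second component of $D$ in \eqref{eq-pbw}.
\end{proof}

We draw two consequences, one for each of the next two sections.

\begin{proposition}
\label{prop-order}
Let $\lambda\in\astarc$ and $d\geq\ell(m-1)$.
For every $D\in U_{d+1}$ there is $D'\in U_d+\nbar\,U_d$ such that $Du=D'u$ for all $u\in\Eigen_\lambda(X)$.
\end{proposition}
\begin{proof}
By \eqref{eq-pbw} we may assume that $D$ is a monomial of degree $d+1$ in $H_1,\ldots,H_\ell$.
Some exponent is at least $m$, so $D=hH_j^m$ with $h\in U_{d+1-m}(\lie a)$.
Take $D'=h\big(H_j^m-p_{H_j,\lambda}(H_j)\big)+hR_{H_j}$.
\end{proof}

From now on $H_0\in\lie a^+$ is an element with $\alpha_j(H_0)\geq1$ for all $j$, and $a_s=\exp(sH_0)$.
Let $0=\nu_0<\nu_1<\cdots$ be the values $\nu(H_0)$, $\nu\in\Lambda$. They tend to infinity,
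and the numbers $-\nu_i$ are the eigenvalues of $\ad H_0$ in $U(\nbar+\lie a)$.
Let $V_n\subset U(\nbar+\lie a)$ be the sum of the eigenspaces with $i\geq n$, and put
\[ Q_{n,\lambda}(z)=\prod\nolimits_{0\leq i<n}p_{H_0,\lambda}(z+\nu_i). \]

\begin{proposition}
\label{prop-weight}
For every $n$ there is a polynomial map $S_n:\astarc\to V_n$ such that
$Q_{n,\lambda}(H_0)u=S_n(\lambda)u$ for all $\lambda\in\astarc$ and $u\in\Eigen_\lambda(X)$.
\end{proposition}
\begin{proof}
Start with $S_0=1$.
Write $S_n(\lambda)$ as a finite linear combination, with coefficients polynomial in $\lambda$, of products $Yh$,
where $h\in U(\lie a)$, $Y\in U(\nbar)$, and $[H_0,Y]=-\nu_iY$ with $i\geq n$.
If $i>n$, then $p_{H_0,\lambda}(H_0+\nu_n)Yh\in V_{n+1}$.
If $i=n$, then $(H_0+\nu_n)Y=YH_0$, and therefore
\[ p_{H_0,\lambda}(H_0+\nu_n)Yh\,u=Yh\,p_{H_0,\lambda}(H_0)u=YhR_{H_0}u,\qquad YhR_{H_0}\in V_{n+1}. \]
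Collecting the terms gives $S_{n+1}(\lambda)$.
\end{proof}

\section{Growth of eigenfunctions}
\label{sect-growth}

For $v\in C^\infty(G)$ let $v[s]$ be the function $k\mapsto v(ka_s)$ on $K$.
Fix $\lambda\in\astarc$, an integer $d\geq\ell(m-1)$, and a basis $(D_i)$ of $U_d$.
We collect the derivatives of $u\in\Eigen_\lambda(X)$ in the vector
\[ J_u(s)=\big((D_iu)[s]\big)_i\in L^2(K)^{\dim U_d}. \]

\begin{proposition}
\label{prop-gronwall}
There is a constant $C$ such that, for all $\delta\in\hat K$, $u\in\Eigen_\lambda(X)_\delta$ and $1\leq R\leq s$,
\[ \|J_u(s)\|\leq\exp\big(C(s-R)+C|\delta|e^{-R}\big)\,\|J_u(R)\|. \]
\end{proposition}
\begin{proof}
The components of $J_u'(s)$ are the functions $(H_0D_iu)[s]$.
By Proposition~\ref{prop-order} they are fixed linear combinations of the functions $(D_ju)[s]$ and $(YD_ju)[s]$,
where $Y$ runs through a basis of root vectors of $\nbar$.
Let $Y$ belong to the root $-\alpha$. Put $Z=Y+\theta Y\in\lie k$ and $x=s\alpha(H_0)\geq s\geq1$.
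As in the classical computation of radial parts \cite{CM82}, we deduce from
$\Ad(a_s^{-1})Z=e^xY+e^{-x}\theta Y$ that
\[ 2\sinh(x)\,Y=\Ad(a_s^{-1})Z-e^{-x}Z. \]
Apply this to $D_ju$.
Since $(\Ad(a_s^{-1})Z\,v)[s]=Z(v[s])$ for every $v$, and since $Zu=0$, we obtain
\[ 2\sinh(x)\,(YD_ju)[s]=Z\big((D_ju)[s]\big)-e^{-x}\big([Z,D_j]u\big)[s]. \]
Now $[Z,D_j]\in U_d$, and $(D_ju)[s]\in L^2(K)_\delta$ because $D_j$ commutes with left translations.
Hence \eqref{eq-bernstein} gives $\|(YD_ju)[s]\|\leq C|\delta|e^{-s}\|J_u(s)\|$, and so
\[ \|J_u'(s)\|\leq C\big(1+|\delta|e^{-s}\big)\|J_u(s)\|,\qquad s\geq1. \]
Gronwall's inequality completes the proof.
\end{proof}

\section{Boundary values}
\label{sect-bv}

The boundary value of $u$ should be the coefficient of $a_s^{\lambda-\rho}$ in $u(ka_s)$.
We isolate it by differentiating the competing exponentials away.
Let $\Omega_n$ be the open ball of all $\lambda\in\astarc$ with
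\begin{equation}
\label{eq-n-large}
1+2(|\lambda|+|\rho|)|H_0|<\nu_n.
\end{equation}
These balls exhaust $\astarc$. Fix $n$ with $\Omega_n\neq\emptyset$.
Put $z_\lambda=(\lambda-\rho)(H_0)$, and factor $Q_{n,\lambda}(z)=(z-z_\lambda)q_\lambda(z)$.
Then $q_\lambda(z)$ is a polynomial in $(z,\lambda)$, and
\begin{equation}
\label{eq-q}
q_\lambda(z_\lambda+z)=\prod\nolimits'\big(z+(\lambda-w\lambda)(H_0)+\nu_i\big),
\end{equation}
where $\prod'$ runs over $w\in W$ and $0\leq i<n$ with $(w,i)\neq(1,0)$.
For $u\in C^\infty(X)$ define $T_su\in C^\infty(B)$ by
\[
T_su(kM)=e^{-sz_\lambda}q_\lambda(\partial_s)\,u(ka_s)
        =q_\lambda(z_\lambda+\partial_s)\big(e^{-sz_\lambda}u(ka_s)\big).
\]

\begin{lemma}
\label{lem-rate}
There are constants $C$ and $L$ such that, for $s\geq0$, $f\in C^\infty(B)$,
and every $\lambda\in\Omega_n$ at which $\cfcn$ is holomorphic,
\[ \sup\big|T_s\Poisson_\lambda f-q_\lambda(z_\lambda)\cfcn(\lambda)f\big|\leq Ce^{-s}\|f\|_{C^L(B)}. \]
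\end{lemma}
\begin{proof}
Let $\lambda\in\Omega_n$ be arbitrary, and $u=\Poisson_\lambda f$. By Proposition~\ref{prop-weight},
\[
\partial_sT_su(kM)=e^{-sz_\lambda}Q_{n,\lambda}(\partial_s)\,u(ka_s)=e^{-sz_\lambda}(S_n(\lambda)u)(ka_s).
\]
Here $S_n(\lambda)$ is a linear combination, with coefficients bounded on $\Omega_n$,
of finitely many fixed $D\in U$ with $\Ad(a_s)D=e^{-s\nu_i}D$, $i\geq n$.
We turn these right derivatives into left derivatives, which act on $f$.
If $D\mapsto\check D$ is the anti-automorphism of $U$ which is $-1$ on $\lie g$,
the equivariance of $\Poisson_\lambda$ gives
$Du(g)=\Poisson_\lambda\big(\pi_\lambda(\Ad(g)\check D)f\big)(g)$. Thus
\[ Du(ka_s)=e^{-s\nu_i}\,\Poisson_\lambda\big(\pi_\lambda(\Ad(k)\check D)f\big)(ka_s). \]
The differential operators $\pi_\lambda(\Ad(k)\check D)$ on $B$ have order at most some $L$,
and their coefficients are bounded uniformly in $k\in K$ and $\lambda\in\Omega_n$.
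From \eqref{eq-trivial}, \eqref{eq-n-large} and $|z_\lambda|\leq(|\lambda|+|\rho|)|H_0|$ we get
$|\partial_sT_su|\leq Ce^{-s}\|f\|_{C^L(B)}$, with $C$ independent of $\lambda\in\Omega_n$.
So $T_su$ has a limit $T_\infty u$, and $|T_su-T_\infty u|\leq Ce^{-s}\|f\|_{C^L(B)}$.
Being a uniform limit, $T_\infty\Poisson_\lambda f(kM)$ is holomorphic in $\lambda\in\Omega_n$.

It remains to show that $T_\infty u=q_\lambda(z_\lambda)\cfcn(\lambda)f$.
By the identity theorem we may assume that $\RE\lambda$ is strictly dominant.
Put $v(s)=e^{-sz_\lambda}u(ka_s)$.
By \eqref{eq-fatou} the translates $v(s+\cdot)$ converge in $\Dprime(\R)$ to the constant $\cfcn(\lambda)f(kM)$.
Applying $q_\lambda(z_\lambda+\partial)$, we find that the translates of $s\mapsto T_su(kM)$ converge
to $q_\lambda(z_\lambda)\cfcn(\lambda)f(kM)$. They also converge to $T_\infty u(kM)$.
\end{proof}

Now let $\lambda$ be generic.
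The countably many linear forms $\lambda-w\lambda+\nu$, where $(w,\nu)\in W\times\Lambda$ and $(w,\nu)\neq(1,0)$,
are non-zero. Choose $H_0$ outside their kernels, and then $n$ with $\lambda\in\Omega_n$.
By \eqref{eq-q}, $q_\lambda(z_\lambda)\neq0$.
We put $\bv^s=q_\lambda(z_\lambda)^{-1}T_s$, that is,
\begin{equation}
\label{eq-bvs}
\bv^su(kM)=\prod\nolimits'\Big(1+\frac{\partial_s}{(\lambda-w\lambda)(H_0)+\nu_i}\Big)
\big(a_s^{\rho-\lambda}u(ka_s)\big).
\end{equation}
The \emph{boundary value} of $u\in\Eigen_\lambda(X)$ is
\begin{equation}
\label{eq-bv}
\bv_{\rho-\lambda}u=\lim_{s\to\infty}\bv^su\quad\text{in $\Aprime(B)$.}
\end{equation}
Theorem~\ref{thm-main} will show that the limit always exists and that it does not depend on $H_0$ and $n$.

\begin{proposition}
\label{prop-bv}
Let $\lambda$ be generic. Then
\begin{equation}
\label{eq-rate}
\|\bv^s\Poisson_\lambda f-\cfcn(\lambda)f\|\leq C|\delta|^Ce^{-s}\|f\|,\qquad f\in L^2(B)_\delta,\ s\geq0.
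\end{equation}
For every $f\in\Aprime(B)$ the boundary value of $\Poisson_\lambda f$ exists and equals $\cfcn(\lambda)f$.
If $f\in\Dprime(B)$, the convergence takes place in $\Dprime(B)$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem-rate} and \eqref{eq-sobolev} give \eqref{eq-rate}.
The map $\bv^s\Poisson_\lambda:\Aprime(B)\to C^\infty(B)$ is continuous and commutes with $K$,
so it acts termwise on Fourier series.
The other assertions therefore follow from \eqref{eq-rate} and the description of the two topologies
in Section~\ref{sect-prelim}.
\end{proof}

\section{The Poisson isomorphism}
\label{sect-iso}

\begin{theorem}
\label{thm-main}
Let $\lambda\in\astarc$ satisfy \eqref{eq-generic}.
Then $\cfcn(\lambda)\neq0$, the boundary value \eqref{eq-bv} exists for every $u\in\Eigen_\lambda(X)$, and
\begin{equation}
\label{eq-inversion}
\bv_{\rho-\lambda}\Poisson_\lambda f=\cfcn(\lambda)f,\qquad f\in\Aprime(B).
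\end{equation}
Both $\Poisson_\lambda:\Aprime(B)\to\Eigen_\lambda(X)$ and $\Poisson_\lambda:\Dprime(B)\to\Eigen^*_\lambda(X)$
are topological $G$-isomorphisms, with inverse $\cfcn(\lambda)^{-1}\bv_{\rho-\lambda}$.
\end{theorem}

The hypothesis of \cite[Theorem~6.1]{HHP18} is that $\lambda(H_j-wH_j)$ is neither zero nor a negative integer
whenever $wH_j\neq H_j$. It implies \eqref{eq-generic}.
Indeed, given $w\neq1$, choose $j$ with $w^{-1}H_j\neq H_j$.
Then $(w\lambda-\lambda)(H_j)=-\lambda(H_j-w^{-1}H_j)\notin\mathbb N_0$, so $w\lambda-\lambda\notin\Lambda$.

The proof of the theorem rests on a lower bound for the Poisson transform.

\begin{proposition}
\label{prop-lower}
Let $\lambda$ be generic. There is a constant $C$ such that, for all $\delta\in\hat K$,
$f\in L^2(B)_\delta$ and $R\geq1$,
\begin{equation}
\label{eq-lower}
\|f\|\leq C|\delta|^C\exp\big(CR+C|\delta|e^{-R}\big)\,\|\Poisson_\lambda f\|_{X_{CR}}.
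\end{equation}
\end{proposition}
\begin{proof}
Put $u=\Poisson_\lambda f$ and $s=R+C_1(1+\log|\delta|)$.
If the constant $C_1$ is large, the right-hand side of \eqref{eq-rate} is at most $|\cfcn(\lambda)|\,\|f\|/2$,
so that $|\cfcn(\lambda)|\,\|f\|\leq2\|\bv^su\|$.
Choose $d$ in Section~\ref{sect-growth} so large that $q_\lambda(H_0)\in U_d$.
Since $T_su=e^{-sz_\lambda}(q_\lambda(H_0)u)[s]$, Proposition~\ref{prop-gronwall} gives
\[ \|f\|\leq Ce^{Cs}\|J_u(s)\|\leq C\exp\big(Cs+C|\delta|e^{-R}\big)\|J_u(R)\|. \]
Insert the value of $s$, and note that $\|J_u(R)\|\leq C\|u\|_{X_{CR}}$ by \eqref{eq-elliptic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We saw in Section~\ref{sect-prelim} that $\cfcn(\lambda)\neq0$,
and \eqref{eq-inversion} is part of Proposition~\ref{prop-bv}.
It suffices to prove that the two maps $\Poisson_\lambda$ are topological isomorphisms,
for then \eqref{eq-inversion} yields all statements about $\bv_{\rho-\lambda}$.
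We deduce this from \eqref{eq-lower}, with no further use of genericity.

By \eqref{eq-lower}, $\Poisson_\lambda$ is injective on each $L^2(B)_\delta$, hence on $\Aprime(B)$.
By Proposition~\ref{prop-count} it therefore maps $L^2(B)_\delta$ onto $\Eigen_\lambda(X)_\delta$.
Let $u\in\Eigen_\lambda(X)$, and write $u_\delta=\Poisson_\lambda f_\delta$ with $f_\delta\in L^2(B)_\delta$.
The projection $u\mapsto u_\delta$ is orthogonal in $L^2(X_{CR})$, so
\begin{equation}
\label{eq-final}
\|f_\delta\|\leq C|\delta|^C\exp\big(CR+C|\delta|e^{-R}\big)\,\|u\|_{X_{CR}},\qquad R\geq1.
\end{equation}

Given $\eps>0$, fix $R$ with $Ce^{-R}\leq\eps/2$. Then \eqref{eq-final} gives
\[ \sup\nolimits_\delta e^{-\eps|\delta|}\|f_\delta\|\leq C_\eps\|u\|_{X_{CR}}. \]
Thus $f=\sum_\delta f_\delta$ is a hyperfunction which depends continuously on $u$.
Moreover $\Poisson_\lambda f=u$, because both sides have the same isotypic components.

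If $|u(g)|\leq e^{r|g|}$ with $r\geq0$, then $\|u\|_{X_R}\leq Ce^{(r+C)R}$ for all $R$.
Taking $R=1+\log|\delta|$ in \eqref{eq-final}, we get $\|f_\delta\|\leq C_r|\delta|^{C_r}$,
with $C_r$ independent of $u$ and $\delta$.
So $u\mapsto f$ maps $\Eigen^*_\lambda(X)$ continuously into $\Dprime(B)$.
\end{proof}

\begin{remark}
\label{rem-unique}
All constructions of an equivariant boundary value map agree up to normalization.
Let $\bv':\Eigen_\lambda(X)\to\Aprime(B)$ be a continuous linear $G$-map, and $\phi_\lambda=\Poisson_\lambda1$.
Then $\bv'\phi_\lambda$ is $K$-invariant, hence a constant $c'$.
The $K$-average of $u\in\Eigen_\lambda(X)$ is $u(o)\phi_\lambda$,
so $(\Poisson_\lambda\bv'u)(o)=\int_B\bv'u=c'u(o)$.
By equivariance $\Poisson_\lambda\bv'u=c'u$, that is, $\bv'=c'\cfcn(\lambda)^{-1}\bv_{\rho-\lambda}$.
The map constructed in \cite{HHP18} has $c'=\cfcn(\lambda)$, so it is given by \eqref{eq-bvs} and \eqref{eq-bv}.
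\end{remark}

Finally we remove the genericity assumption from the isomorphism statement.
The argument is a concrete form of tensoring with a finite-dimensional representation,
a device used for similar reductions in \cite{BK14,GKKS}.

\begin{corollary}
\label{cor-simple}
Let $\lambda\in\astarc$ be such that $\Poisson_\lambda$ is injective on $K$-finite functions.
Then $\Poisson_\lambda:\Aprime(B)\to\Eigen_\lambda(X)$ and $\Poisson_\lambda:\Dprime(B)\to\Eigen^*_\lambda(X)$
are topological $G$-isomorphisms.
\end{corollary}
\begin{proof}
By the preceding proof it suffices to establish \eqref{eq-lower} for $\lambda$.
Choose $j\in\mathbb N$ such that $\mu=\lambda+4j\rho$ has strictly dominant real part.
Then \eqref{eq-lower} holds for $\mu$.
Let $\xi$ be a unit vector in the line $\bigwedge^{\dim\lie n}\lie n\subset\bigwedge^{\dim\lie n}\lie g$.
For the adjoint action we have $|g\xi|=e^{2\rho(H(g))}$, so $f^\mu(g)=|g\xi|^{2j}f^\lambda(g)$.
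Expanding in monomials in the coordinates of $k\xi$, we get a finite sum
\[ |gk\xi|^{2j}=\sum\nolimits_ic_i(g)\psi_i(kM),\qquad|c_i(g)|\leq Ce^{C|g|}. \]
The $\psi_i$ are $K$-finite, and they are functions on $B$ because they are even in $\xi$
and $M$ acts on $\xi$ by signs. By \eqref{eq-poisson},
\[ \Poisson_\mu f(g)=\sum\nolimits_ic_i(g)\int_B\psi_i\cdot\pi_\lambda(g^{-1})f,\qquad f\in C^\infty(B). \]
For $h\in C^\infty(B)$, the integrals $\int_B\psi_ih$ depend only on the projection $h'$ of $h$
to a fixed finite sum of isotypic subspaces.
On this finite-dimensional space $\|\Poisson_\lambda h'\|_{X_1}$ is a norm, by the hypothesis and by analyticity.
Hence $|\int_B\psi_ih|\leq C\|\Poisson_\lambda h'\|_{X_1}\leq C\|\Poisson_\lambda h\|_{X_1}$.
With $h=\pi_\lambda(g^{-1})f$ we obtain $|\Poisson_\mu f(g)|\leq Ce^{C|g|}\|\Poisson_\lambda f\|_{X_{|g|+1}}$.
Therefore $\|\Poisson_\mu f\|_{X_R}\leq Ce^{CR}\|\Poisson_\lambda f\|_{X_{R+1}}$,
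which carries \eqref{eq-lower} from $\mu$ to $\lambda$.
\end{proof}

Helgason \cite{Hel76} showed that the hypothesis of the corollary holds if and only if $\lambda$ is not a zero of
the Harish-Chandra $\efcn$-function.
With this criterion, which is not used anywhere above, the corollary becomes the full theorem of \cite{KKMOOT}
together with its distribution version \cite{OS80}.

\appendix

\section{$K$-finite eigenfunctions}
\label{sect-Kfinite}

We follow Helgason's idea of comparing eigenfunctions with the harmonic polynomials of Kostant and Rallis \cite{KR71},
and we prove the part of their theorem that is needed. The argument for freeness is modelled on \cite{BL96}.

\begin{proposition}
\label{prop-count}
For all $\lambda\in\astarc$ and $\delta\in\hat K$ we have $\dim\Eigen_\lambda(X)_\delta\leq\dim L^2(B)_\delta$.
\end{proposition}
\begin{proof}
Put $S=\C[\lie p]$ and $I=S^K$, and let $I_+\subset I$ consist of the invariants without constant term.
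The inner product associates to $q\in S$ a constant coefficient operator $q(\partial)$.
Let $\Harm$ be the graded $K$-module of all $h\in S$ with $q(\partial)h=0$ for $q\in I_+$.
It is the orthogonal complement of $I_+S$ for the inner product $(\bar q(\partial)h)(0)$, so $S=\Harm\oplus I_+S$.

First we show that multiplication $I\otimes\Harm\to S$ is bijective.
It is surjective by induction on the degree.
Let $(e_i)$ be a homogeneous basis of $\C[\lie a]$ over $\C[\lie a]^W$,
and let $y$ be linear coordinates on the orthogonal complement of $\lie a$ in $\lie p$.
Every $q\in I$ is the sum of $q|_{\lie a}$ and of terms of positive degree in $y$.
So, in each total degree, the map $(q_{i\gamma})\mapsto\sum q_{i\gamma}e_iy^\gamma$, $q_{i\gamma}\in I$,
is triangular with respect to the degree in $y$, and its diagonal blocks are bijective by Chevalley's theorems.
Thus the $e_iy^\gamma$ form a basis of $S$ over $I$.
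Their complex span has the same graded dimension as $S/I_+S\cong\Harm$.
Hence $I\otimes\Harm$ and $S$ have the same graded dimension, and bijectivity follows.

Next we show that $\dim\Harm_\delta\leq\dim L^2(B)_\delta$.
Let $h_1,\ldots,h_r\in\Harm_\delta$ be linearly independent. The Gram matrix
\[ \Gamma_{ij}(Y)=\int_Kh_i(\Ad(k)Y)\,\overline{h_j(\Ad(k)Y)}\intd k,\qquad Y\in\lie p, \]
has entries in the integral domain $I$.
If $\det\Gamma=0$, there are $q_i\in I$, not all zero, with $\sum_iq_i\Gamma_{ij}=0$ for all $j$.
Then $\sum_{i,j}q_i\Gamma_{ij}\bar q_j$, which is the $K$-average of $|\sum_iq_ih_i|^2$, vanishes.
This contradicts the first step.
Since $\lie p=\Ad(K)\lie a$, there is thus $H\in\lie a$ with $\det\Gamma(H)\neq0$.
The functions $kM\mapsto h_i(\Ad(k)H)$ are then linearly independent elements of $L^2(B)_\delta$.

Finally we show that $\dim\Eigen_\lambda(X)_\delta\leq\dim\Harm_\delta$.
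Use the coordinates $\lie p\ni Y\mapsto\exp(Y)\cdot o$, in which $K$ acts linearly.
Let $h$, of degree $i$, be the lowest non-zero Taylor term of some $u\in\Eigen_\lambda(X)_\delta$.
If $q\in I_+$ is homogeneous of degree $j$, its symmetrization $D\in U^K$ is an operator of order $j$
whose principal part at $0$ is $q(\partial)$.
Comparing the terms of degree $i-j$ in $Du=\chi_\lambda(D)u$ gives $q(\partial)h=0$. So $h\in\Harm_\delta$.
Filter $\Eigen_\lambda(X)_\delta$ by the order of vanishing at $o$.
We have shown that the $i$-th quotient embeds in the part of degree $i$ of $\Harm_\delta$,
and by analyticity only $u=0$ vanishes to infinite order. The inequality follows.
\end{proof}

\end{document}
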